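# The Feynman Integrand for Coulomb Systems and Other Singular Potentials in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

White noise analysis gives a meaning both to the Feynman integral and to its integrand. The integrand is a generalized function of white noise, and its expectation is the propagator [HS83, FPS91]. The basic problem is to decide for which potentials $V$ the formal product

$$
I=I_0\cdot\exp\Big(-i\int_0^tV(x(s),s)\,ds\Big)
$$

of the free integrand $I_0$ with the interaction term exists.

Westerkamp's thesis [W95] contains two existence theorems of this kind.

- In dimension $d=1$ the potential may be a time-dependent measure. Gaussian fall-off gives a Hida distribution, and exponential fall-off gives an element of $(\mathcal S)^{-1}$. See [W95, §7.1], which builds on [KaS92, LLSW93].
- In any dimension the potential may be a function of the Albeverio–Høegh-Krohn class [AHK76] whose Fourier transform has an exponential moment [W95, §8.2]. Such potentials are bounded and real analytic.

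Later work added Laplace transforms of measures [KSW98], their sums with one-dimensional measures [FOS05], and potentials analytic along $x+\sqrt i\,\mathbb R^d$ ([GSV09], following [D80]).

None of these constructions reaches the Coulomb potential. An expansion in delta functions produces the factor $s^{-d/2}$, which is not integrable for $d\ge2$. Complex scaling meets the zeros of $(x+\sqrt i\,y)^2$, which exist for every $x$ when $d\ge2$.

*Aim.* We remove the restriction of singular potentials to one dimension. To this end we expand the potential in Gaussians of all widths. Each Gaussian may depend on only some of the coordinates, so pair interactions are included.

*Main results.*

- We construct the integrand in every dimension, for all times and all end points, under a condition of Kato type (Theorem 6). The two theorems of [W95] quoted above are special cases.
- The integrand of any finite system of Coulomb particles, with or without fixed nuclei, is a Hida distribution. The same holds for $|x|^{-\gamma}$ with $0<\gamma<\min(2,d)$, and for particles on a line with delta interactions.
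- The expectation of the integrand is the propagator (Theorem 8). In particular, for every atom or molecule $e^{-itH}$ has a jointly continuous kernel bounded by $Ct^{-d/2}e^{Ct}$ (Corollary 9).
- A fall-off $\exp(-c|a|^{2/(1+\beta)})$ of the centres $a$ of the Gaussians leads to the space $(\mathcal S_d)^{-\beta}$. For $\beta<1$ this exponent is optimal for the perturbation series (Proposition 10).

Product formulae for Coulomb systems that converge as operators are classical [Ne64], and the perturbation series for hydrogen was studied in [GD72]. For one particle in three dimensions, boundedness and continuity of the Coulomb kernel are due to Yajima [Ya98]. Sharp long-time bounds for hydrogen were recently derived from the exact Green's function [GJZ26]; we do not improve on those. We are not aware of an earlier pointwise bound for several particles with Coulomb interaction. Potentials that grow at infinity are not treated here.

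Two of our tools are borrowed. Writing $1/|x|$ as an integral of Gaussians is standard in quantum chemistry, where Gaussian methods go back to [Bo50]. The convex function in Lemma 3 is Graf's function from $N$-body scattering theory [Gr90, De93]. The new step is Proposition 4. There we use this function to confine a complex stationary path, uniformly in the number of interactions.

## 2 Preliminaries

### 2.1 Some facts on white noise distributions

Let $\mathcal S_d\subset L^2_d\subset\mathcal S_d'$ be the Schwartz triple of $\mathbb R^d$-valued functions on $\mathbb R$. We write $|\cdot|_0$ for the norm of $L^2_d$. The pairing $\langle\cdot,\cdot\rangle$ and the dot product are extended *bilinearly* to complex arguments.

We use the scale of spaces

$$
(\mathcal S_d)'=(\mathcal S_d)^{-0}\subset(\mathcal S_d)^{-\beta}\subset(\mathcal S_d)^{-1},\qquad 0\le\beta\le1,
$$

whose first member is the space of Hida distributions. The $T$-transform is $T\Phi(\theta)=\langle\!\langle\Phi,e^{i\langle\cdot,\theta\rangle}\rangle\!\rangle$, and $\mathbb E(\Phi)=T\Phi(0)$.

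Fix a continuous norm $\|\cdot\|$ on $\mathcal S_{d,\mathbb C}$ and $c>0$. For $\beta<1$ and entire $F$ put

$$
\mathsf N(F)=\sup_\theta|F(\theta)|\exp\big(-c\|\theta\|^{2/(1-\beta)}\big).
$$

For $\beta=1$ and $F$ holomorphic on $\{\|\theta\|<c\}$, let $\mathsf N(F)$ be the supremum of $|F|$ on that ball.

**Theorem 1** ([KoS93, KLPSW96, KLS96]; see [W95, §§3.6, 4.1]). *There is a separable Hilbert space $\mathcal K$, continuously embedded in $(\mathcal S_d)^{-\beta}$, such that every $F$ with $\mathsf N(F)<\infty$ equals $T\Phi$ for a unique $\Phi\in\mathcal K$, and $\|\Phi\|_{\mathcal K}\le C\,\mathsf N(F)$. Conversely, every $\Phi\in(\mathcal S_d)^{-\beta}$ has $\mathsf N(T\Phi)<\infty$ for some norm and some $c$.*

We use the two standard consequences.

- A family $\Phi_\lambda$ is Bochner integrable in $\mathcal K$ if each $T\Phi_\lambda(\theta)$ is measurable in $\lambda$ and $\mathsf N(T\Phi_\lambda)$ has an integrable majorant.
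- A sequence converges strongly in $(\mathcal S_d)^{-\beta}$ if its $T$-transforms converge pointwise and are bounded with respect to $\mathsf N$.

From now on $t>0$ is the final time, and

$$
\|\theta\|=|\theta|_0+|\theta(0)|+|\theta(t)|+\int_0^t|\dot\theta(s)|\,ds .
$$

### 2.2 The free integrand

We set $\hbar$ and the mass equal to one. The paths are $x(s)=x_0+\langle\omega,1_{[0,s)}\rangle$. The free integrand with end point $x$ is the Hida distribution given by

$$
TI_0(\theta)=(2\pi it)^{-d/2}\exp\Big(-\frac i2\langle\theta,\theta\rangle+\frac i{2t}\Big(x-x_0+\int_0^t\theta\Big)^2\Big).\tag{1}
$$

Its expectation $K_0$ is the free propagator. If $T\Phi$ extends continuously to $L^2_{d,\mathbb C}$, the product of $\Phi$ with a plane wave is defined as in [W95, §8.2]:

$$
T\big(\Phi\cdot e^{i\alpha\cdot x(s)}\big)(\theta)=e^{i\alpha\cdot x_0}\,T\Phi(\theta+\alpha1_{[0,s)}).\tag{2}
$$

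We write $\Lambda_n=\{0<s_1<\dots<s_n<t\}$ and $s_0=0$.

## 3 Superpositions of Gaussians

### 3.1 Definition of the class

Fix a finite set $\mathcal P$ of non-zero orthogonal projections in $\mathbb R^d$ and a number $\sigma\in(0,1]$. A *packet* is a quadruple $\lambda=(P,u,a,k)$ with

$$
P\in\mathcal P,\qquad 0<u\le\infty,\qquad a\in\mathbb R^d,\qquad k\in\operatorname{ran}P,
$$

where $k=0$ unless $\sigma\le u<\infty$. With $r=\operatorname{rank}P$ we put

$$
g_\lambda(z)=(1+u)^{r/2}\exp\Big(-\frac u2|P(z-a)|^2+ik\cdot z\Big),\qquad
\rho_\lambda(\tau)=\Big(\frac{1+u}{1+u\tau}\Big)^{r/2}.
$$

For $u=\infty$ these mean $(2\pi)^{r/2}\delta^r(P(z-a))$ and $\tau^{-r/2}$. The function $\rho_\lambda$ is decreasing, and

$$
\rho_\lambda(\tau)=\sup e^{\tau\Delta/2}|g_\lambda|,\qquad\rho_\lambda(1)=1,\qquad\rho_\lambda(\tau/2)\le2^{d/2}\rho_\lambda(\tau).\tag{3}
$$

**Definition 2.** Let $1\le p\le2$. The class $\mathcal V_p$ consists of the potentials

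$$
V_1(\cdot,s)=\int g_\lambda\,\nu_s(d\lambda),\qquad s>0,
$$

where $(\nu_s)$ is a measurable family of complex Borel measures on the packets for some $\mathcal P$ and $\sigma$, subject to the following condition. For some $\varepsilon_0>0$ the function

$$
h(s,\tau)=\int e^{\varepsilon_0|a|^p}\rho_\lambda(\tau)\,|\nu_s|(d\lambda)
$$

satisfies

$$
\varkappa(\delta):=\sup_{s'\ge0}\int_{s>0,\ |s-s'|<\delta}h(s,|s-s'|)\,ds\longrightarrow0\qquad(\delta\to0).\tag{4}
$$

These are linear spaces, and $\mathcal V_2\subset\mathcal V_p\subset\mathcal V_1$. In view of (3), condition (4) is modelled on the Kato class [AS82] and its time-dependent version [Zh96]. If $\nu_s$ does not depend on $s$, it says that $\int_0^1h(\tau)\,d\tau<\infty$.

We also admit a second term $V_2$, given by $V_2(z,s)\,ds=\int e^{i\alpha\cdot z}\,\mathrm m(d\alpha,ds)$. Here $\mathrm m$ is a complex measure on each $\mathbb R^d\times[0,t]$, and for some $\varepsilon_0>0$

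$$
\int_{\mathbb R^d\times[0,t]}e^{\varepsilon_0|\alpha|}\,|\mathrm m|(d\alpha,ds)<\infty .\tag{5}
$$

This is the class of [W95, §8.2].

### 3.2 Examples

**Example 1** *(Measures on the line).* Let $d=1$ and let $v$ be a finite complex measure on $\mathbb R\times[0,\mathsf T]$. Assume that $|v|(\{|a|>R\}\times[0,\mathsf T])\le e^{-cR^p}$ for large $R$, and that the time marginal of $|v|$ has a density bounded by $C_v$. For $p=2$ and $p=1$ these are the hypotheses of [W95, §7.1].

Write $v=v_s(da)\,ds$ and use packets with $u=\infty$. Then

$$
h(s,\tau)=(2\pi\tau)^{-1/2}f(s),\qquad f(s)=\int e^{\varepsilon_0|a|^p}|v_s|(da).
$$

Hölder's inequality gives $f(s)^3\le C_v^2\int e^{3\varepsilon_0|a|^p}d|v_s|$, so $f\in L^3$ if $3\varepsilon_0<c$. A second application gives $\varkappa(\delta)=O(\delta^{1/6})$. Hence $v\in\mathcal V_p$.

Projections of rank one in $\mathbb R^N$ show in the same way that $\sum_{i<j}c_{ij}\delta(z_i-z_j)\in\mathcal V_2$.

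**Example 2** *(Inverse powers).* Let $0<\gamma<\min(2,r)$. We have

$$
|Pz|^{-\gamma}=\frac{2^{-\gamma/2}}{\Gamma(\gamma/2)}\int_0^\infty u^{\gamma/2-1}e^{-u|Pz|^2/2}\,du,\qquad
\int_0^\infty\frac{u^{\gamma/2-1}\,du}{(1+u\tau)^{r/2}}=C\tau^{-\gamma/2}.
$$

Therefore $\int|P(z-a)|^{-\gamma}\mu_s(da)\in\mathcal V_p$ whenever $\sup_s\int e^{\varepsilon_0|a|^p}d|\mu_s|<\infty$.

More generally, every function $V=\int_{(0,\infty)}e^{-u|Pz|^2/2}\mu(du)$ with $\mu\ge0$ that lies in the Kato class belongs to $\mathcal V_2$, because $h(\tau)=(e^{\tau\Delta/2}V)(0)$. The Yukawa potential is of this form.

**Example 3** *(Coulomb systems).* On $\mathbb R^{3N}$ consider

$$
H=-\sum_{i=1}^N\frac{\Delta_i}{2m_i}+\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}+\sum_{i=1}^N\sum_{l=1}^{N'}\frac{e_iQ_l}{|x_i-Y_l|},\tag{6}
$$

with arbitrary positive masses, real charges and nuclear positions $Y_l$. In the coordinates $z_i=\sqrt{m_i}\,x_i$ the kinetic energy is $-\Delta/2$. Each interaction becomes a multiple of $|P(z-a)|^{-1}$ with $P$ of rank three. So the potential is in $\mathcal V_2$. This remains true if the nuclei move along bounded measurable trajectories.

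**Example 4** *(Non-analytic Fresnel integrable functions).* Let $W$ be the Fourier transform of any finite measure. Packets with $P=1$, $u=\sigma$, $a=0$ show that $e^{-\sigma|z|^2/2}W\in\mathcal V_2$. In particular $\mathcal V_2$ contains every compactly supported function of the Albeverio–Høegh-Krohn class, with no moment condition.

## 4 The Feynman integrand as a white noise distribution

Expanding the exponential for $V=V_1+V_2$ leads to the series

$$
I=\sum_{n,l\ge0}\frac{(-i)^{n+l}}{l!}\int_{\Lambda_n}d^ns\int\prod_{j=1}^n\nu_{s_j}(d\lambda_j)\int\prod_{j=1}^l\mathrm m(d\alpha_j,dt_j)\;\Phi_n\cdot\prod_{j=1}^le^{i\alpha_j\cdot x(t_j)},\tag{7}
$$

where $t_j\in[0,t]$ and

$$
\Phi_n=I_0\cdot\prod_{j=1}^ng_{\lambda_j}(x(s_j)).
$$

We have to define $\Phi_n$ and to bound its $T$-transform. The rate of growth in $\theta$ must not depend on $n$. This rests on a geometric fact.

### 4.1 A maximum principle for polygons

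**Lemma 3.** *There is a constant $C_{\mathcal P}$ with the following property. Let $q:[0,t]\to\mathbb R^d$ be continuous and piecewise affine, with corners at $s_1,\dots,s_n$, and let $R\ge0$. Suppose that each jump $v_j=\dot q(s_j+)-\dot q(s_j-)$ lies in the range of some $P_j\in\mathcal P$, and that for each $j$ one of the following holds:*

*(a) $|P_jq(s_j)|\le R$;*

*(b) $v_j=u_jP_j(q(s_j)-c_j)$ with $u_j\ge0$ and $|c_j|\le R$.*

*Then $\sup|q|\le\max(|q(0)|,|q(t)|)+C_{\mathcal P}R$.*

**Proof.** We may assume $R>0$. Let $\mathcal L$ consist of $\mathbb R^d$ and all intersections of the spaces $\ker P$, $P\in\mathcal P$. For $X\in\mathcal L$ let $\pi_X$ be the orthogonal projection onto $X$. There is $c>0$ such that

$$
\operatorname{dist}(z,X\cap\ker P)^2\le c\big(\operatorname{dist}(z,X)^2+|Pz|^2\big),\qquad X\in\mathcal L,\ P\in\mathcal P .
$$

Indeed, there are finitely many pairs $(X,P)$, and the two sides are non-negative quadratic forms with the same null space. Put $L=c+2$ and

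$$
\varrho_X=(L^{\operatorname{codim}X}-1)R^2,\qquad F_X(z)=|\pi_Xz|^2+\varrho_X,\qquad F=\max_{X\in\mathcal L}F_X .
$$

The function $F$ is convex, and $|z|^2\le F(z)\le|z|^2+L^dR^2$. Call $X$ *active at $z$* if $F_X(z)=F(z)$.

**1)** *If $|Pz|\le R$ and $X$ is active at $z$, then $X\subset\ker P$.*

Otherwise $Y=X\cap\ker P$ has larger codimension than $X$. From $F_X(z)\ge|z|^2$ we get $\operatorname{dist}(z,X)^2\le\varrho_X$. Hence

$$
\operatorname{dist}(z,Y)^2\le cL^{\operatorname{codim}X}R^2<\varrho_Y-\varrho_X .
$$

This gives $F_Y(z)>|z|^2+\varrho_X\ge F_X(z)$, a contradiction.

**2)** *If $X$ is active at $z=q(s_j)$, then $\pi_Xz\cdot v_j\ge0$.*

In case (a) the product vanishes by 1). In case (b) put $v=P_j(z-c_j)$, so that $|P_j(z-v)|\le R$. Let $X'$ be active at $z-v$. By 1) we have $\pi_{X'}v=0$, and thus

$$
F(z)\ge F_{X'}(z)=F(z-v)\ge F_X(z-v)\ge F(z)-2\,\pi_Xz\cdot v .
$$

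**3)** The function $F\circ q$ is convex between the corners. If $X$ is active at $q(s_j)$, then $F\circ q\ge F_X\circ q$ with equality at $s_j$. By 2) the derivative of $F_X\circ q$ has a non-negative jump there. The same is then true of $F\circ q$. So $F\circ q$ is convex on $[0,t]$ and attains its maximum at an end point. The lemma follows with $C_{\mathcal P}=L^{d/2}$. $\square$

### 4.2 Products of the free integrand with packets

Let $\mathcal N$ denote the standard Gaussian measure on a Euclidean space. For $u<\infty$,

$$
g_\lambda(z)=(1+u)^{r/2}\int_{\operatorname{ran}P}e^{-i\sqrt u\,\zeta\cdot a}\,e^{i(k+\sqrt u\,\zeta)\cdot z}\,\mathcal N(d\zeta).\tag{8}
$$

For finite $u_j$ we define $T\Phi_n$ by inserting (8) and applying (2). The resulting integral converges absolutely for all $\theta\in L^2_{d,\mathbb C}$.

**Proposition 4.** *$T\Phi_n(\theta)$ extends to all packets, including those with $u_j=\infty$. It is jointly continuous in $\theta\in L^2_{d,\mathbb C}$, the packets, the times $0<s_1<\dots<s_n<t$ and the end points, and it defines a Hida distribution.*

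*For real $\xi\in L^2_d$ and real $\eta\in\mathcal S_d$,*

$$
|T\Phi_n(\xi+i\eta)|\le(2\pi t)^{-d/2}D_n\exp\Big(C\|\eta\|\big(\|\eta\|+|\xi|_0+|x|+|x_0|+\max_j|a_j|\big)\Big),\tag{9}
$$

*where*

$$
D_n=2^{nd}\prod_{j=1}^n\big[\rho_{\lambda_j}(s_j-s_{j-1})+\rho_{\lambda_j}(t-s_j)\big].
$$

*The constant $C$ depends only on $\mathcal P$, $\sigma$ and $t$.*

**Proof.** In parts 1) to 3) all $u_j$ are finite.

**1) The Gaussian integral.** Put

$$
\ell(s)=x_0+\frac st(x-x_0),\qquad\chi_s=1_{[0,s)}-\frac st1_{[0,t)},\qquad\Pi\theta=\theta-\frac1t1_{[0,t)}\int_0^t\theta ,
$$

and extend $\dot\ell$ by zero outside $[0,t]$. The operator $\Pi$ is an orthogonal projection, and $\Pi(\alpha1_{[0,s)})=\alpha\chi_s$. Formulae (1) and (2) give

$$
T\Big(I_0\prod_je^{i\alpha_j\cdot x(s_j)}\Big)(\theta)=K_0\exp\Big(i\langle\dot\ell,\theta\rangle+i\sum_j\alpha_j\cdot\ell(s_j)-\frac i2\int_{\mathbb R}\Big(\Pi\theta+\sum_j\alpha_j\chi_{s_j}\Big)^2\Big).\tag{10}
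$$

Let $E=\bigoplus_j\operatorname{ran}P_j$, and define

$$
B:E\to L^2_d,\qquad B\zeta=\sum_j\sqrt{u_j}\,\zeta_j\chi_{s_j},\qquad A=B^*B\ge0 .
$$

Then $\Pi B=B$, and

$$
(B^*\psi)_j=\sqrt{u_j}\,P_j\int_0^{s_j}\psi\qquad\text{whenever }\Pi\psi=\psi.\tag{11}
$$

We introduce the real quantities

$$
f=\Pi\xi+\sum_jk_j\chi_{s_j},\qquad b_j=\sqrt{u_j}\,P_j(\ell(s_j)-a_j)-(B^*f)_j,\qquad Z=\prod_j(1+u_j)^{r_j/2}.
$$

Insert $\alpha_j=k_j+\sqrt{u_j}\,\zeta_j$ in (10). Together with the phases from (8), the part of the exponent that depends on $\zeta$ is $i\zeta\cdot(b-iB^*\eta)-\frac i2\zeta\cdot A\zeta$. Integration over $E$ yields

$$
T\Phi_n(\xi+i\eta)=\frac{K_0\,Z\,e^{i\Theta}}{\det(1+iA)^{1/2}}\exp\Big(\langle f-\dot\ell,\eta\rangle-\frac12(b-iB^*\eta)\cdot(1+iA)^{-1}(b-iB^*\eta)\Big).\tag{12}
$$

The phase

$$
\Theta=\langle\dot\ell,\xi\rangle+\sum_jk_j\cdot\ell(s_j)-\tfrac12|f|_0^2+\tfrac12|\Pi\eta|_0^2
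$$

is real. Formula (12) holds for all real $\xi,\eta\in L^2_d$.

**2) The determinant.** For $\mu\ge0$ we have $|1+i\mu|\ge(1+\mu)/\sqrt2$. Since $\dim E\le nd$,

$$
|\det(1+iA)|^{-1/2}\le2^{nd/4}\det(1+A)^{-1/2}.
$$

Let $W$ be the standard Brownian bridge in $\mathbb R^d$ on $[0,t]$. The vector $(\sqrt{u_j}P_jW(s_j))_j$ has covariance $A$, so

$$
Z\det(1+A)^{-1/2}=\mathbb E\prod_j(1+u_j)^{r_j/2}e^{-u_j|P_jW(s_j)|^2/2}.
$$

Given the path up to time $s_{j-1}$, the vector $W(s_j)$ is Gaussian with covariance $\tau_j$ times the identity, where

$$
\tau_j=\frac{(s_j-s_{j-1})(t-s_j)}{t-s_{j-1}}\ge\frac12\min(s_j-s_{j-1},\,t-s_j).
$$

By (3) the conditional expectation of the $j$-th factor is at most $\rho_{\lambda_j}(\tau_j)$. We condition successively for $j=n,\dots,1$ and use (3) again to obtain

$$
Z\,|\det(1+iA)|^{-1/2}\le2^{nd/4}Z\det(1+A)^{-1/2}\le D_n.\tag{13}
$$

**3) The exponent.** Put $w=(1+iA)^{-1}b$. As $b$ is real, $b=(1-iA)\bar w$, and therefore $\operatorname{Re}(b\cdot w)=|w|^2$. The operator $B(1+iA)^{-1}B^*=BB^*(1+iBB^*)^{-1}$ has norm at most one.

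Define the complex polygon

$$
y(s)=\ell(s)-\sum_j\big(k_j+i\sqrt{u_j}\,w_j\big)\int_0^s\chi_{s_j},\qquad0\le s\le t.
$$

Its derivative is $\dot y=\dot\ell-f+\Pi\xi-iBw$. We mark real and imaginary parts by superscripts $\mathrm R$ and $\mathrm I$. The real part of the last exponent in (12) is at most

$$
-\frac12|w|^2+|\xi|_0|\eta|_0+\frac12|\eta|_0^2-\int_0^t\dot y^{\mathrm R}\cdot\eta\,ds .\tag{14}
$$

After an integration by parts, the last term is bounded by $\|\eta\|\sup|y^{\mathrm R}|$. It remains to estimate $y^{\mathrm R}$.

The polygon $y$ runs from $x_0$ to $x$, and $\dot y$ jumps by $k_j+i\sqrt{u_j}\,w_j$ at $s_j$. Put $a_j^*=a_j+\int_0^{s_j}\Pi\xi$. By (11),

$$
\sqrt{u_j}\,P_j\big(y(s_j)-a_j^*\big)=b_j-i(Aw)_j=w_j.\tag{15}
$$

The imaginary part of the equation $(1+iA)w=b$ reads $Aw^{\mathrm R}=-w^{\mathrm I}$. Since $\dot y^{\mathrm I}=-Bw^{\mathrm R}$, we get $|\dot y^{\mathrm I}|_0^2=-w^{\mathrm R}\cdot w^{\mathrm I}\le|w|^2$. Hence

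$$
\sup|y^{\mathrm I}|\le\sqrt t\,|w|.\tag{16}
$$

Now consider the *real* polygon $q=y^{\mathrm R}+y^{\mathrm I}$, which also runs from $x_0$ to $x$. Its derivative has the jumps

$$
v_j=k_j+\sqrt{u_j}\,\big(w_j^{\mathrm R}-w_j^{\mathrm I}\big)\in\operatorname{ran}P_j .
$$

If $k_j=0$, then (15) gives

$$
v_j=u_jP_j\big(q(s_j)-a_j^*-2y^{\mathrm I}(s_j)\big).
$$

If $k_j\ne0$, then $u_j\ge\sigma$, and (15) gives $|P_jq(s_j)|\le|a_j^*|+2\sigma^{-1/2}|w|$. Thus Lemma 3 applies with

$$
R=\max_j|a_j|+\sqrt t\,|\xi|_0+2\big(\sqrt t+\sigma^{-1/2}\big)|w| .
$$

Together with (16) it yields

$$
\sup|y^{\mathrm R}|\le C_1\big(|x|+|x_0|+\max_j|a_j|+|\xi|_0+|w|\big),
$$

where $C_1=C_1(\mathcal P,\sigma,t)$. We insert this in (14) and eliminate $w$ by

$$
C_1\|\eta\||w|-\tfrac12|w|^2\le\tfrac12C_1^2\|\eta\|^2 .
$$

With (13) this proves (9).

**4) Infinite $u_j$.** Let $S=\bigoplus_j\sqrt{u_j}$ on $E$, and write $A=SGS$. The matrix $G$ does not depend on the $u_j$. It is positive definite because the $\chi_{s_j}$ are linearly independent. The $u_j$ enter (12) only through

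$$
S(1+iA)^{-1}S=(S^{-2}+iG)^{-1}
$$

and

$$
Z\det(1+iA)^{-1/2}=\prod_j(1+u_j^{-1})^{r_j/2}\,\det(S^{-2}+iG)^{-1/2}.
$$

The matrix $S^{-2}+iG$ is invertible on the whole convex set $\{u_j^{-1}\ge0\}$. So (12) extends continuously, and (9) persists.

In all cases $T\Phi_n$ is the exponential of a continuous polynomial of degree at most two on $L^2_{d,\mathbb C}$. By Theorem 1 it defines a Hida distribution. $\square$

**Note.** For $d=1$ and all $u_j=\infty$, the distribution $(2\pi)^{-n/2}\Phi_n$ is the product of $I_0$ with Donsker deltas used in [W95]. For real $\xi$ both $T$-transforms are the same product of kernels; compare the proof of Proposition 7.

### 4.3 Convergence of the perturbation series

Put

$$
J_n(t)=\int_{\Lambda_n}\prod_{j=1}^n\big[h(s_j,s_j-s_{j-1})+h(s_j,t-s_j)\big]\,d^ns,\qquad J(t)=\sum_{n\ge0}2^{nd}J_n(t).
$$

Thus $J(t)$ is obtained by integrating $D_n\prod_je^{\varepsilon_0|a_j|^p}$ against $\prod_j|\nu_{s_j}|\,d^ns$ and summing over $n$. The next estimate is a variant of Khas'minskii's lemma (see [AS82]).

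**Lemma 5.** *Under (4) we have $J(t)\le Ce^{Ct}$ with $C$ independent of $t$. Moreover $J(t)\to1$ as $t\to0$.*

**Proof.** Choose $\delta$ with $2^d(2\varkappa(\delta)+\delta)\le\frac12$, and put

$$
\phi(s)=s+\int_0^sh(s',t-s')\,ds' .
$$

Cut the time axis into intervals of length $\delta$ and use that $h$ decreases in its second argument. This gives $\phi(t)\le t+(1+t/\delta)\varkappa(\delta)$ and

$$
\int_{s'}^\infty h(s,s-s')e^{-(s-s')/\delta}\,ds\le\varkappa(\delta)\sum_{j\ge0}e^{-j}\le2\varkappa(\delta).
$$

Since $\dot\phi(s)=1+h(s,t-s)$, it follows that

$$
\int_{s'}^t\big[h(s,s-s')+h(s,t-s)\big]e^{-(\phi(s)-\phi(s'))/\delta}\,ds\le2\varkappa(\delta)+\delta .
$$

On $\Lambda_n$ we have $1\le e^{\phi(t)/\delta}\prod_je^{-(\phi(s_j)-\phi(s_{j-1}))/\delta}$. Integrating over $s_n,\dots,s_1$ in turn gives $2^{nd}J_n(t)\le2^{-n}e^{\phi(t)/\delta}$. This proves the first claim.

The same integration without weights gives $J_n(t)\le(2\varkappa(t))^n$, which proves the second. $\square$

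We can now state the main result.

**Theorem 6.** *Let $d\ge1$, $t>0$ and $x,x_0\in\mathbb R^d$ be arbitrary.*

*(i) Let $0\le\beta<1$, $V_1\in\mathcal V_{2/(1+\beta)}$ and $V_2=0$. Then (7) defines an element $I\in(\mathcal S_d)^{-\beta}$. In particular, $I$ is a Hida distribution for every $V_1\in\mathcal V_2$.*

*(ii) Let $V_1\in\mathcal V_1$ and let $V_2$ satisfy (5). Then (7) defines an element $I\in(\mathcal S_d)^{-1}$.*

*In both cases the integrals are Bochner integrals, and the series converges absolutely, in a Hilbert space $\mathcal K$ as in Theorem 1.*

**Proof.** By (2), the plane waves contribute a phase and add $\sum_j\alpha_j1_{[0,t_j)}$ to the real part of $\theta$. This increases $|\xi|_0$ by at most $\sqrt t\sum_j|\alpha_j|$. By Proposition 4 the $T$-transform of the integrand in (7) is therefore bounded by

$$
(2\pi t)^{-d/2}D_n\exp\Big(C\|\theta\|\Big(\|\theta\|+|x|+|x_0|+\max_j|a_j|+\sum_j|\alpha_j|\Big)\Big),\tag{17}
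$$

with $C$ independent of $n$ and $l$. It is continuous in the integration variables.

(i) Only $l=0$ occurs. The exponents $p=2/(1+\beta)$ and $2/(1-\beta)\ge2$ are conjugate. Young's inequality gives

$$
C\|\theta\|\max_j|a_j|\le\varepsilon_0\sum_j|a_j|^p+C'\|\theta\|^{2/(1-\beta)} .
$$

For a sufficiently large $c$ in the definition of $\mathsf N$ we obtain

$$
\mathsf N(T\Phi_n)\le C''D_n\prod_je^{\varepsilon_0|a_j|^p},
$$

where $c$ and $C''$ do not depend on $n$. Integration and summation give $C''J(t)$, which is finite by Lemma 5. Theorem 1 now applies.

(ii) Take the same $\varepsilon_0$ in (4) and (5). On the ball $\|\theta\|<\varepsilon_0/C$ the bound (17) is at most

$$
C''D_n\prod_je^{\varepsilon_0|a_j|}\prod_je^{\varepsilon_0|\alpha_j|}.
$$

Integration and summation give $C''J(t)\exp\big(\int e^{\varepsilon_0|\alpha|}d|\mathrm m|\big)<\infty$, and Theorem 1 applies again. $\square$

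**Notes.**

1. The space $\mathcal K$ does not change when $V$ is multiplied by a constant. So $I$ is an entire function of the coupling constant.
2. Suppose $V_1\in\mathcal V_p$ with $p>1$, and (5) holds for every $\varepsilon_0$. Then (17) shows that $TI$ is entire and bounded on every ball of $\|\cdot\|$. By the characterization in [W95, §4.4], $I$ is a Meyer–Yan distribution. This contains the corresponding refinement in [W95, §8.2].

## 5 The Feynman integral as a propagator

In this section $V=V_1+V_2$ is as in Theorem 6 for every $t$, and $\mathrm m=\mathrm m_s(d\alpha)\,ds$. We put

$$
K(x,t|x_0)=\mathbb E(I),\qquad M(t)=\int_0^t|\mathrm m_s|(\mathbb R^d)\,ds .
$$

By (4), the function $h(\cdot,\tau)$ is locally integrable on $[0,\infty)$ for each $\tau>0$. By (3), $V(\cdot,s)$ is for almost every $s$ a measure whose variation on any unit ball is at most

$$
C\big(h(s,1)+|\mathrm m_s|(\mathbb R^d)\big).\tag{18}
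$$

We first compare $I$ with the integrands of the smooth potentials $V^\varepsilon=e^{\varepsilon\Delta/2}V$, $0<\varepsilon\le1$.

**Proposition 7.** *The integrand $I$ depends only on $V$, and not on its representation by $\nu$ and $\mathrm m$. The integrands $I^\varepsilon$ of $V^\varepsilon$ converge to $I$ as $\varepsilon\to0$, strongly in the space given by Theorem 6.*

*For real $\xi$ in the domain of the $T$-transform, the function*

$$
(x,x_0)\mapsto\exp\Big(\frac i2\int_{[0,t]^c}\xi^2\Big)\,TI^\varepsilon(\xi)\tag{19}
$$

*is the kernel of the propagator from time $0$ to time $t$ of $\frac12(-i\nabla-\xi(s))^2+V^\varepsilon(\cdot,s)$.*

This Hamiltonian is gauge equivalent to $-\frac12\Delta+V^\varepsilon+\dot\xi(s)\cdot z$. So the $T$-transform has its usual meaning as a propagator with a source.

**Proof.** **1)** From (8) we compute $e^{\varepsilon\Delta/2}g_\lambda=c_\varepsilon g_{\lambda^\varepsilon}$, where

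$$
\lambda^\varepsilon=\Big(P,\frac u{1+\varepsilon u},a,\frac k{1+\varepsilon u}\Big),\qquad
c_\varepsilon=\rho_\lambda(1+\varepsilon)\exp\frac{i\varepsilon u\,k\cdot a-\varepsilon|k|^2/2}{1+\varepsilon u}.
$$

For $u=\infty$ this means $\lambda^\varepsilon=(P,1/\varepsilon,a,0)$ and $c_\varepsilon=(1+\varepsilon)^{-r/2}$. Each $\lambda^\varepsilon$ is a packet with $\sigma/2$ in place of $\sigma$, and

$$
|c_\varepsilon|\,\rho_{\lambda^\varepsilon}(\tau)\le\rho_\lambda(\tau+\varepsilon),\qquad\tau\ge0.\tag{20}
$$

A plane wave is multiplied by $e^{-\varepsilon|\alpha|^2/2}$. We use this representation of $V^\varepsilon$ to define $I^\varepsilon$, and put $I^0=I$.

By (20) the majorants in the proof of Theorem 6 hold uniformly in $\varepsilon$. Proposition 4 and dominated convergence show that $TI^\varepsilon(\theta)$ is jointly continuous in $(\varepsilon,x,x_0)\in[0,1]\times\mathbb R^{2d}$. By Section 2.1, $I^\varepsilon\to I$.

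**2)** For real $\xi\in L^2_d$ consider the unitary Fourier multipliers

$$
U_\xi(s,s')=\exp\Big(-\frac i2\int_{s'}^s(-i\nabla-\xi(\tau))^2\,d\tau\Big).
$$

By (1), the kernel of $U_\xi(t,0)$ is $\exp\big(\frac i2\int_{[0,t]^c}\xi^2\big)TI_0(\xi)$. Moreover

$$
e^{i\alpha\cdot z}\,U_\xi(s,s')=U_{\xi+\alpha}(s,s')\,e^{i\alpha\cdot z}.
$$

Moving all exponentials to the right, we see that rule (2) amounts to inserting the multiplication operator $e^{i\alpha\cdot z}$ at time $s$, in time order.

By (8) and (20), $V^\varepsilon(\cdot,s)$ is the Fourier transform of a measure of total variation at most $h(s,\varepsilon)+|\mathrm m_s|(\mathbb R^d)$. This is integrable over $[0,t]$. Fubini's theorem therefore identifies (19), term by term, with the kernel of the norm convergent Dyson series for $V^\varepsilon$ around $U_\xi$.

**3)** The Dyson series depends only on $V^\varepsilon$, and a continuous kernel is determined by its operator. A holomorphic function is determined by its values at real $\xi$ near zero. So $I^\varepsilon$, and hence $I$, depends only on $V$. $\square$

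**Theorem 8.**

*(i) $K$ is continuous in $(x,x_0)$, and*

$$
|K(x,t|x_0)-K_0(x,t|x_0)|\le(2\pi t)^{-d/2}\big(J(t)e^{M(t)}-1\big).
$$

*In particular $K/K_0\to1$ as $t\to0$, uniformly in $x$ and $x_0$.*

*(ii) For each $x_0$,*

$$
\big(i\partial_t+\tfrac12\Delta-V\big)K=0\quad\text{in }\mathcal D'\big(\mathbb R^d\times(0,\infty)\big),
$$

*and $K(\cdot,t|x_0)\to\delta_{x_0}$ in $\mathcal S'(\mathbb R^d)$ as $t\to0$.*

*(iii) Let $V$ be real, and let $\nu_s$ and $\mathrm m_s$ be independent of $s$. Then the form sum $H=-\frac12\Delta+V$ is self-adjoint, and $K(\cdot,t|\cdot)$ is the integral kernel of $e^{-itH}$. It is jointly continuous in $(x,t,x_0)$ for $t>0$, and $|K|\le Ct^{-d/2}e^{Ct}$.*

**Proof.** Write $K^\varepsilon=\mathbb E(I^\varepsilon)$.

(i) Continuity was shown in the proof of Proposition 7. The bound follows by using (9) with $\eta=0$ in (7). By (20) it also holds for $K^\varepsilon$.

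(ii) By Proposition 7, the function $\int K^\varepsilon(x,t|x_0)\psi(x_0)\,dx_0$ solves the equation with potential $V^\varepsilon$ for every $\psi\in C_c^\infty$. Let $\psi$ tend to a point mass. By (i), $K^\varepsilon$ itself solves that equation.

For fixed $t$ and $x_0$ we have $K^\varepsilon\to K$ locally uniformly in $x$. For almost every $t$, the measures $V^\varepsilon(\cdot,t)$ converge vaguely to $V(\cdot,t)$ and obey the bound (18). Dominated convergence in $t$ gives $V^\varepsilon K^\varepsilon\to VK$ in $\mathcal D'$. This proves the equation.

For the initial condition, let $\varphi(x)=\int e^{-ik\cdot x}\tilde\varphi(k)\,dk$ be a Schwartz function. For real $\xi$ supported in $[0,t]$,

$$
\int\varphi(x)\,TI_0(\xi)\,dx=\int\tilde\varphi(k)\,e^{-ik\cdot x_0}\exp\Big(-\frac i2\int_0^t(k-\xi)^2\Big)dk .
$$

Use this in the expectation of an integrand of (7), at first with finite $u_j$. Up to a phase, the $\zeta$-integral becomes

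$$
\int_E\exp\Big(i\zeta\cdot b'-\frac i2\zeta\cdot A'\zeta\Big)\mathcal N(d\zeta),
$$

where $b'$ is real and

$$
\zeta\cdot A'\zeta=\Big|\sum_j\sqrt{u_j}\,\zeta_j1_{[0,s_j)}\Big|_0^2\ge\zeta\cdot A\zeta .
$$

Its modulus is at most $|\det(1+iA')|^{-1/2}\le2^{nd/4}\det(1+A)^{-1/2}$. By (13) the term, tested against $\varphi$, is bounded by $\|\tilde\varphi\|_{L^1}D_n$. This bound extends to $u_j=\infty$ by dominated convergence. Summation gives

$$
\Big|\int\varphi\,(K-K_0)\,dx\Big|\le\|\tilde\varphi\|_{L^1}\big(J(t)e^{M(t)}-1\big)\longrightarrow0\qquad(t\to0).
$$

Since $K_0\to\delta_{x_0}$, the claim follows.

(iii) Let $H_0=-\Delta/2$. By (3), $e^{-\tau H_0}|V^\varepsilon|\le h(\tau)+C$ pointwise. Taking the Laplace transform in $\tau$, we find $L>0$ such that the function $(H_0+L)^{-1}|V^\varepsilon|$ is bounded by $\frac12$ for all $\varepsilon$. Schur's test gives

$$
\big\||V^\varepsilon|^{1/2}(H_0+L)^{-1}|V^\varepsilon|^{1/2}\big\|_{L^2\to L^2}\le\tfrac12,
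$$

and therefore

$$
|(\psi,V^\varepsilon\psi)|\le\tfrac12\,(\psi,(H_0+L)\psi).\tag{21}
$$

For $\psi\in C_c^\infty$ we may let $\varepsilon\to0$. So $V$ extends to a bounded operator between the Sobolev spaces $H^1$ and $H^{-1}$, and it obeys (21). The KLMN theorem [RS, Th. X.17] then defines $H$.

The potential $V^\varepsilon$ is a Gaussian average of translates of $V$. Hence $V^\varepsilon\to V$ strongly as operators from $H^1$ to $H^{-1}$. Put $H^\varepsilon=H_0+V^\varepsilon$. By (21) the operators $(H^\varepsilon+L)^{-1}:H^{-1}\to H^1$ are uniformly bounded. Consequently

$$
(H^\varepsilon+L)^{-1}-(H+L)^{-1}=(H^\varepsilon+L)^{-1}(V-V^\varepsilon)(H+L)^{-1}\longrightarrow0
$$

strongly in $L^2$. Strong resolvent convergence implies $e^{-itH^\varepsilon}\to e^{-itH}$ strongly [RS, Th. VIII.21]. The kernels $K^\varepsilon$ converge pointwise and boundedly to $K$. So $K$ represents $e^{-itH}$ on $L^1\cap L^2$.

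To prove continuity in $t\in[t',t'']\subset(0,\infty)$, rescale all time variables in (7) to $[0,1]$. After rescaling, $D_n$ decreases in $t$. The terms are thus dominated by $(t''/t')^{n+l}$ times their majorants at $t'$. These are summable, by Lemma 5 applied to $(t''/t')V$. Joint continuity follows from Proposition 4.

The last bound follows from (i) and Lemma 5. $\square$

Example 3 now gives the following.

**Corollary 9.** *For every Coulomb system (6), the Feynman integrand (in mass-weighted coordinates) is a Hida distribution for all $t>0$ and all end points, collision configurations included. Its expectation is the kernel of $e^{-itH}$. This kernel is jointly continuous for $t>0$, and*

$$
\|e^{-itH}\|_{L^1\to L^\infty}\le C\,t^{-3N/2}e^{Ct}.
$$

## 6 Remarks on the assumptions

The fall-off required in Theorem 6 (i) cannot be weakened.

**Proposition 10.** *Let $0\le\beta<1$ and $1<p<2/(1+\beta)$. Take $d=1$, $t=1$ and $x=x_0=0$. There is a real $V\in\mathcal V_p$ for which the first order term $I_1$ of (7) does not belong to $(\mathcal S_1)^{-\beta}$.*

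**Proof.** For $f\in L^\infty(\mathbb R\times(0,1))$ the potential $V(a,s)=f(a,s)e^{-|a|^p}$ is in $\mathcal V_p$, by Example 1. Choose a real Schwartz function $\eta$ with $\eta(s)=2s$ on $[0,1]$. Then $G=|\chi_s|_0^2=s(1-s)$ and $\langle\eta,\chi_s\rangle=-G$. For $L>0$, formula (12) with $u=\infty$ gives

$$
\big|T\big(I_0\,\delta(x(s)-a)\big)(iL\eta)\big|=\frac1{2\pi\sqrt G}\,\Big|\exp\frac{i(a-iLG)^2}{2G}\Big|=\frac{e^{La}}{2\pi\sqrt{s(1-s)}} .
$$

So the functional $f\mapsto TI_1(iL\eta)$ on $L^\infty$ has norm

$$
\frac12\int e^{La-|a|^p}da\ \ge\ \exp\big(cL^{p/(p-1)}\big)
$$

for large $L$. Choose $p_*$ with $2/(1-\beta)<p_*<p/(p-1)$. By the uniform boundedness principle there is $f$ with

$$
\sup_{L\ge1}\,e^{-L^{p_*}}|TI_1(iL\eta)|=\infty .
$$

Either $\operatorname{Re}f$ or $\operatorname{Im}f$ has the same property. By Theorem 1, $I_1\notin(\mathcal S_1)^{-\beta}$. $\square$

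**Remarks.**

1. Theorem 8 does not extend to the exponent $\gamma=2$ in Example 2, however small the coupling (compare [FFFP13]). Let $d=3$, $0<\varsigma<\frac12$ and $V=-\frac12\varsigma(1-\varsigma)|z|^{-2}$. The Schrödinger equation has the $H^1$ solution
$$
|z|^{-\varsigma}(1+it)^{\varsigma-3/2}\exp\Big(-\frac{|z|^2}{2(1+it)}\Big).
$$
It is integrable at $t=0$ and unbounded for every $t$. So the propagator has no bounded kernel.

2. In high dimension, a condition on the size of $V$ alone cannot replace Definition 2. For $d>3$ there are continuous, compactly supported potentials for which the short-time bound $Ct^{-d/2}$ fails [GV06].
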